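\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[center]{titlesec}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\PD}{PD}

\begin{document}
\title{Symplectic Parabolicity and the Hard Lefschetz Property on Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Tan, Wang and Zhou asserted that $(-1)^n\chi(M)\geq0$ for every closed symplectic parabolic $2n$-manifold with the hard Lefschetz property. Their argument, like the later ones, rests on the vanishing of $L^2$ harmonic forms outside the middle degree. We show that this vanishing is false in every dimension $2n\geq4$. We then give a short proof of the inequality under a stronger hypothesis, the hard Lefschetz property along a tower of finite coverings. Under the original hypotheses, the inequality is neither proved nor disproved here.

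\medskip
\noindent{\bf AMS Classification (2020):} 53D05, 57K43, 58A14.

\section{Main results}

The sign conjecture of Hopf and Chern predicts that $(-1)^n\chi(M)\geq0$ when $M^{2n}$ is closed and non-positively curved. For K\"ahler manifolds this follows from the work of Gromov \cite{Gr}, Jost--Zuo \cite{JZ} and Cao--Xavier \cite{CX}. They use the curvature only to bound a primitive of the K\"ahler form on the universal covering, and such a bound makes sense for any symplectic form. Manifolds below are connected, and cohomology has real coefficients.

\begin{defi}
A form on a complete Riemannian manifold is \emph{$d$(sublinear)} if it equals $d\eta$ with $|\eta|\leq c(1+\rho)$, where $c$ is a constant and $\rho$ is the distance from a base point. A closed symplectic manifold $(M,\omega)$ is \emph{symplectic parabolic} if $\omega$ lifts to a $d$(sublinear) form on the universal covering $\tilde M$. The choice of metric on $M$ does not matter.
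\end{defi}

\begin{defi}
Let $(M^{2n},\omega)$ be closed and symplectic, and let $L$ be the cup product with $[\omega]$. For $k<n$ put
\[
\kappa_k(M)=\dim\ker\bigl(L^{n-k}:H^k(M)\to H^{2n-k}(M)\bigr).
\]
The \emph{hard Lefschetz property} is the vanishing of all these numbers.
\end{defi}

The main assertion of Tan, Wang and Zhou \cite[Theorem 1.5]{TWZ} is the following.
\begin{itemize}
\item[$(*)$] \emph{Every closed symplectic parabolic $2n$-manifold with the hard Lefschetz property has $(-1)^n\chi\geq0$.}
\end{itemize}
They argue through the symplectic cohomologies of Tseng and Yau \cite{TY}. Huang and Tan \cite{HT} gave a second argument, through an $L^2$ hard Lefschetz property. Fang and Wang \cite{FW} claimed the inequality with no Lefschetz hypothesis. All three papers deduce it from the claim that the $L^2$-Betti numbers $b_k^{(2)}(\tilde M)$ vanish for $k\neq n$. Our first result shows that no proof of $(*)$ can go through that claim.

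\begin{theo}\label{A}
For every $n\geq2$ there is a closed symplectic parabolic $2n$-manifold $M$ with the hard Lefschetz property such that
\[
b^{(2)}_{n-1}(\tilde M)=b^{(2)}_{n+1}(\tilde M)=2^{n-2}.
\]
For $n=2$ one can take $\pi_1(M)=\Z^4*\Z^4$.
\end{theo}

The four-dimensional example also refutes the two results from which $(*)$ is derived in \cite{TWZ}; see Corollary \ref{fail}. In that example the hard Lefschetz property is lost on a double covering. The next theorem shows that, for residually finite groups, the $L^2$-Betti numbers outside the middle degree measure exactly this loss.

\begin{theo}\label{B}
Let $(M^{2n},\omega)$ be a closed symplectic manifold. Let $\hat M\to M$ be a regular covering, with group $\Gamma$, on which $\omega$ is $d$(sublinear). Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be normal subgroups of $\Gamma$ of finite indices $m_i$ and with trivial intersection, and put $M_i=\hat M/\Gamma_i$. Then
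\[
b_k^{(2)}(\hat M;\Gamma)=\lim_{i\to\infty}\frac{b_k(M_i)}{m_i}
=\lim_{i\to\infty}\frac{\kappa_k(M_i)}{m_i}\qquad(k<n).
\]
\end{theo}

The first equality is L\"uck's theorem \cite{L1}. The second gives a corrected form of $(*)$.

\begin{theo}\label{Cc}
In the situation of Theorem \ref{B}, suppose that $\kappa_k(M_i)=o(m_i)$ for $k=n-1,n-3,\dots$. Then $(-1)^n\chi(M)\geq0$.

In particular, the inequality holds if $M$ is symplectic parabolic, $\pi_1(M)$ is residually finite, and every finite covering of $M$ has the hard Lefschetz property.
\end{theo}

The proofs of Theorems \ref{B} and \ref{Cc} take about a page and use neither Hodge theory nor an index theorem. They combine the cutoff argument of \cite{JZ,CX}, as formulated by Hitchin \cite[Theorem 1]{Hi}, with the approximation theorem of L\"uck \cite{L1} and Jaikin-Zapirain \cite{Ja}.

\begin{rem}
The example is a symplectic sum in the sense of Gompf \cite{Go}, and we use his device of making a Lagrangian surface symplectic by perturbing the ambient form. Its central piece is an exact symplectic manifold with two ends. The idea for this piece comes from McDuff's manifolds with disconnected contact boundary \cite{Mc}. Auroux's disconnected symplectic hyperplane sections of $T^4$, described in \cite{Gi}, are closely related.
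\end{rem}

Theorem \ref{Cc} assumes more than $(*)$ does, so it falls short of proving $(*)$. Our examples do not disprove $(*)$ either, since they have $(-1)^n\chi=40\cdot2^{n-2}$.

\begin{ques}
Is $(*)$ true?
\end{ques}

In view of Theorem \ref{A}, we know of no valid proof. For $n=2$ the question is a special case of Gompf's conjecture that a closed symplectic four-manifold with negative Euler characteristic is a possibly blown-up ruled surface; see \cite{JP} for a recent discussion.

\section{$L^2$ harmonic forms on a symplectic sum}

We shall check parabolicity with the following standard observation.

\begin{lem}\label{par}
Let $(M,\omega)$ be closed and symplectic. If $[\omega]$ is a sum of products of classes of degree one, then $M$ is symplectic parabolic.
\end{lem}

\begin{proof}
Write $\omega=\sum\alpha_j\wedge\beta_j+d\gamma$ with closed $1$-forms $\alpha_j,\beta_j$. On $\tilde M$ we have $\alpha_j=dh_j$ with $h_j$ Lipschitz. Thus $\sum h_j\beta_j+\gamma$ is a primitive of at most linear growth.
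\end{proof}

The first building block is a K3 surface. Put
\[
p(x)=32x^6-48x^4+18x^2-1,\qquad q(y)=3y^2-y^6.
\]
The Chebyshev polynomial $p$ has five nondegenerate critical points, all real: three minima with value $-1$ and two maxima with value $1$. The complex critical values of $q$ are $0$ and $\pm2$. Hence the affine curve $p(x)=q(y)$ is smooth. Its closure meets the line at infinity in six distinct points, so it is a smooth sextic transverse to that line.

Let $X$ be the double covering of $\C P^2$ branched along this sextic, and let $C$ be the preimage of the line at infinity. Then $X$ is a K3 surface, and $C$ is an ample curve of genus two with $C\cdot C=2$. Put
\[
U=X\setminus C=\{(x,y,w)\in\C^3: w^2+p(x)=q(y)\},\qquad S=U\cap\R^3.
\]

\begin{lem}\label{top}
$S$ is a closed orientable surface of genus two, and $U\setminus S$ is simply connected.
\end{lem}

\begin{proof}
The set $S$ is a compact regular level set in $\R^3$, so it is a closed orientable surface. It is the double of $P=S\cap\{y\geq0\}$. The boundary $\partial P=\{y=0,\ w^2+p(x)=0\}$ consists of three circles.

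On $[0,1]$ the function $q$ increases from $0$ to $2$, and on $[1,\infty)$ it decreases to $-\infty$. Consider the plane region $\{p(x)\leq q(y),\ y\geq0\}$. Each of its nonempty vertical slices is an interval containing $y=1$, and its horizontal slice at $y=1$ is the interval $\{p\leq2\}$. So the region is connected. Since $P$ consists of two copies of it joined along $\{p=q\}$, the surface $P$ is connected too.

The critical points of $y|_P$ are given by $w=p'(x)=0$. They are four saddles, where $q(y)=1$, and three maxima, where $q(y)=-1$. Thus $\chi(P)=-1$. It follows that $P$ is a pair of pants and that $S$ has genus two.

The equations of smooth sextics transverse to the line at infinity form a connected family. By Ehresmann's theorem for pairs, $U$ is therefore diffeomorphic to the Milnor fibre $\{w^2+x^6+y^6=1\}$. This has the homotopy type of a bouquet of $2$-spheres \cite[Theorem 6.5 and \S9]{Mi}. So $U$ is simply connected, and $\pi_1(U\setminus S)$ is normally generated by a meridian of $S$. It remains to find a sphere in $U$ that meets $S$ transversally in one point.

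Consider
\[
Q=\{(x,it,w)\in U: x,w\in\R,\ 0\leq t\leq1\}.
\]
Since $q(it)=t^6-3t^2$ decreases strictly from $0$ to $-2$, the coordinates $(x,w)$ map $Q$ homeomorphically onto $\{w^2+p(x)\leq0\}$. Hence $Q$ consists of three discs, and $Q\cap S=\partial Q=\partial P$. Because $q'(0)=0$, along this common boundary the vector $(0,1,0)$ is tangent to $P$ and the vector $(0,i,0)$ is tangent to $Q$. Both point inwards.

As $\chi(P)=-1$, the field $(0,1,0)$ on $\partial P$ extends to a tangent field $v$ on $P$ with exactly one zero, which is nondegenerate. The normal bundle of $S$ in $U$ is $iTS$. Push $P$ slightly in the normal direction $iv$, letting its boundary slide into $Q$, and close it up with the three remaining discs of $Q$. The resulting sphere meets $S$ only at the zero of $v$, and does so transversally.
\end{proof}

\begin{lem}\label{form}
Orient $S$. Then $S\cdot S=2$. For small $\varepsilon>0$ there is a symplectic form on $X$ which is exact on $U\setminus S$, and for which $C$ and $S$ are symplectic of areas $2$ and $2\varepsilon$.
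\end{lem}

\begin{proof}
Complex conjugation defines an antiholomorphic involution $\sigma$ of $X$ with $\sigma^*\PD[C]=-\PD[C]$. Choose a K\"ahler form $\omega'$ in the class $\PD[C]$. Then $\omega_0=\frac12(\omega'-\sigma^*\omega')$ is a K\"ahler form in the same class, and it vanishes on $S$. So $S$ is Lagrangian, and $S\cdot S=-\chi(S)=2$.

Let $\tau$ be a Thom form of $S$ supported away from $C$. We have $\int_S\tau=2$. After adding an exact form supported near $S$, we may therefore assume that $\tau|_S$ is a positive area form. For small $\varepsilon$, the form $\omega_0+\varepsilon\tau$ is symplectic on $X$, $C$ and $S$, with the stated areas. Its class $\PD[C]+\varepsilon\PD[S]$ restricts to zero on the complement of $C\cup S$.
\end{proof}

The second building block is $\Sigma\times\Sigma$, where $\Sigma$ has genus two. Its diagonal $\Delta$ has self-intersection $-2$. Let $A:\Sigma\to T^4$ be an Abel--Jacobi map, and put
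\[
F:\Sigma\times\Sigma\to T^4,\qquad F(s,s')=A(s)-A(s').
\]
Identify $H^1(T^4)$ with $H^1(\Sigma)$ by $A^*$, choose an integral symplectic basis $a_1,b_1,a_2,b_2$, and put $\theta=a_1b_1+a_2b_2\in H^2(T^4)$. Let $u\in H^2(\Sigma)$ have integral one. Mark pullbacks from the two factors by one and two primes. The usual formula
\[
\PD[\Delta]=u'+u''-\sum_{l=1}^2(a_l'b_l''+a_l''b_l')
\]
gives
\begin{equation}\label{diag}
F^*\theta=\sum_{l=1}^2(a_l'-a_l'')(b_l'-b_l'')=u'+u''+\PD[\Delta].
\end{equation}
So away from the diagonal, the class of the product form comes from the torus. Also $\int(F^*\theta)^2=2+4-2=4$, and hence $\deg F\neq0$.

We join the blocks by the following theorem.

\begin{prop}[{\cite[Theorem 1.4]{Go}}]\label{sum}
Suppose that two closed symplectic four-manifolds contain closed connected symplectic surfaces of equal genus, equal area and opposite self-intersection. Remove tubular neighbourhoods of the surfaces and identify the boundary circle bundles, reversing the fibres. The result has a symplectic form which agrees with the given forms outside small neighbourhoods of the surfaces.
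\end{prop}

\noindent{\bf Proof of Theorem \ref{A}.}
Let $n=2$, and put $c_1=1$, $c_2=\varepsilon$. Take two copies of $\Sigma\times\Sigma$ with product symplectic forms in the classes $c_j(u'+u'')$. Their diagonals have areas $2$ and $2\varepsilon$. By Lemma \ref{form} and Proposition \ref{sum}, we may sum the first copy to $X$ along $C$ and the second along $S$. We obtain a closed symplectic manifold $(M,\omega)$ of the form
\[
M=Z_1\cup_{Y_1}N\cup_{Y_2}Z_2.
\]
Here $Z_j$ is the exterior of the diagonal, $N$ is the exterior of $C\cup S$, and $Y_j$ is a circle bundle over $\Sigma$ with nonzero Euler number. By construction,
\begin{equation}\label{res}
[\omega]|_N=0,\qquad [\omega]|_{Z_j}=c_j(u'+u'').
\end{equation}
Moreover $\chi(M)=6+28+6=40$.

\smallskip
\emph{The fundamental group.}
By Lemma \ref{top}, $N$ is simply connected. Van Kampen's theorem gives $\pi_1(M)=G*G$, where
\[
G=\pi_1(Z_j)/\langle\!\langle\pi_1Y_j\rangle\!\rangle
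=\pi_1(\Sigma\times\Sigma)/\langle\!\langle\pi_1\Delta\rangle\!\rangle .
\]
The last quotient identifies $(g,1)$ with $(1,g^{-1})$, and the two factors commute. Hence $G=H_1(\Sigma;\Z)=\Z^4$, and the isomorphism is induced by $F$.

Since $F(\Delta)=0$, we may deform $F$ to a smooth map which vanishes near the whole tubular neighbourhood of $\Delta$ that was removed. Define $f_j:M\to T^4$ to be this map on $Z_j$ and zero elsewhere. Then
\begin{equation}\label{H1}
H^1(M)=f_1^*H^1(T^4)\oplus f_2^*H^1(T^4),\qquad \deg f_j=\deg F\neq0.
\end{equation}

\smallskip
\emph{Parabolicity.}
The Euler number of $Y_j$ is nonzero, so by the Gysin sequence every class in $H^1(Y_j)$ is pulled back from $\Delta$. Every class on $\Delta$ extends to $\Sigma\times\Sigma$. Thus $H^1(Z_j)\to H^1(Y_j)$ is onto, and the Mayer--Vietoris sequence shows that
\[
H^2(M)\to H^2(Z_1)\oplus H^2(N)\oplus H^2(Z_2)
\]
is injective. Since $\PD[\Delta]$ vanishes on $Z_j$, comparing \eqref{diag} with \eqref{res} gives
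\begin{equation}\label{class}
[\omega]=c_1f_1^*\theta+c_2f_2^*\theta.
\end{equation}
By Lemma \ref{par}, $M$ is symplectic parabolic.

\smallskip
\emph{The hard Lefschetz property.}
We have $\kappa_0=0$ because $[\omega]^2\neq0$. The equality $\kappa_1=0$ means that the pairing $(\alpha,\beta)\mapsto\int_M\alpha\beta[\omega]$ on $H^1(M)$ is nondegenerate. Forms of positive degree pulled back by $f_1$ and by $f_2$ have disjoint supports. So the splitting \eqref{H1} is orthogonal for this pairing. By \eqref{class}, the pairing on the $j$th summand is
\[
(f_j^*\alpha,f_j^*\beta)\longmapsto c_j\deg F\int_{T^4}\alpha\beta\theta .
\]
This is nondegenerate, since $\theta$ is the class of a linear symplectic form.

\smallskip
\emph{The $L^2$-Betti numbers.}
We use the standard rules in \cite[Theorem 1.35]{L2}. The first $L^2$-Betti number depends only on the fundamental group. It vanishes for $\Z^4$, and for infinite groups
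\[
b_1^{(2)}(G_1*G_2)=1+b_1^{(2)}(G_1)+b_1^{(2)}(G_2).
\]
Hence $b_1^{(2)}(\tilde M)=1$, and $b_3^{(2)}(\tilde M)=1$ by Poincar\'e duality.

\smallskip
For $n>2$, take $M\times\Sigma^{n-2}$ with a product form. Lemma \ref{par} still applies. The hard Lefschetz property passes to products: it says that $L$ and the grading extend to a representation of $\mathfrak{sl}_2$ on cohomology, and such representations can be tensored. The only nonzero $L^2$-Betti number of $\tilde\Sigma$ is $b_1^{(2)}=2$, so the K\"unneth formula gives the stated values. \qed

\medskip
Fix a compatible almost complex structure and its metric. Let $\Lambda$ be the adjoint of $\omega\wedge\cdot$, and put $d^\Lambda=d\Lambda-\Lambda d$. Following \cite{TY,TWZ}, let $L^2\mathcal H^k_{d+d^\Lambda}$ be the space of $L^2$ $k$-forms annihilated by $d$, $d^\Lambda$ and $(dd^\Lambda)^*$.

\begin{cor}\label{fail}
On the universal covering of the four-manifold $M$ above:
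\begin{enumerate}
\item[(1)] $L^2\mathcal H^1_{d+d^\Lambda}\neq0$, contrary to \cite[Theorem 1.3]{TWZ};
\item[(2)] some reduced $L^2$ de Rham class of degree three has no $d^\Lambda$-closed representative, contrary to \cite[Proposition 3.6]{TWZ}.
\end{enumerate}
\end{cor}

\begin{proof}
By Dodziuk's theorem \cite{Do}, $b_1^{(2)}(\tilde M)$ is the von Neumann dimension of the space of closed and coclosed $L^2$ $1$-forms. So there is such a form $\alpha\neq0$.

(1) We have $\Lambda\alpha=0$ for reasons of degree, so $d^\Lambda\alpha=0$. Also $(dd^\Lambda)^*\alpha=(d^\Lambda)^*d^*\alpha=0$. The additional hypotheses of \cite[Theorem 1.3]{TWZ} are bounded geometry and the essential self-adjointness of two invariant symmetric elliptic operators. They hold on every regular covering of a closed manifold, the latter by \cite{At}.

(2) Every $L^2$ $3$-form is $\omega\wedge\beta$ for an $L^2$ $1$-form $\beta$, and $\Lambda(\omega\wedge\beta)=\beta$. If the $3$-form is both closed and $d^\Lambda$-closed, then $d\beta=0$. The product of a bounded $d$(sublinear) form with a closed $L^2$ form has zero reduced class \cite[Theorem 1]{Hi}. But the harmonic $3$-form $*\alpha$ has nonzero reduced class.
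\end{proof}

\begin{rem}
The two faulty steps in \cite{TWZ} are as follows. In the proof of Theorem 1.3 there, the identity $L^{n-k}\alpha=d\beta$ is derived for closed $\alpha$. It is then applied to a $dd^\Lambda$-harmonic form, which need not be closed. In the proof of Proposition 3.4 there, on which Proposition 3.6 and \cite{HT} depend, primitives are chosen separately on the translates of a fundamental domain. Nothing makes them agree across the faces.
\end{rem}

\begin{rem}
Map $\Z^4*\Z^4$ onto $\Z/2$, nontrivially on both factors. The kernel is isomorphic to $\Z^4*\Z^4*\Z$, so the corresponding double covering of $M$ has $b_1=9$. A skew pairing on a space of odd dimension is degenerate. Hence this covering does not have the hard Lefschetz property.
\end{rem}

\section{Euler characteristics and finite coverings}

We keep the notation of Theorem \ref{B}. A matrix $B$ over $\C\Gamma$ defines a bounded operator between finite sums of copies of $\ell^2\Gamma$. Let $\rk_\Gamma B$ be the von Neumann dimension of the closure of its image. As in linear algebra, this is the dimension of the domain minus that of the kernel \cite[Theorem 1.12]{L2}. Let $B_i$ be the induced map between sums of copies of $\C[\Gamma/\Gamma_i]$.

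We use the following general approximation theorem. For rational coefficients it is due to L\"uck \cite{L1}, and that case suffices when $[\omega]$ is rational.

\begin{prop}[\cite{Ja}]\label{approx}
Let $\Gamma$ be a finitely generated group, with a descending chain of normal subgroups $\Gamma_i$ of finite indices $m_i$ and with trivial intersection. For every matrix $B$ over $\C\Gamma$,
\[
\lim_{i\to\infty}\frac{\rk B_i}{m_i}=\rk_\Gamma B.
\]
\end{prop}

Choose a smooth triangulation of $M$ and order its vertices. The triangulation and the resulting cup product lift to every covering. Let $C^k$ be the space of complex $\ell^2$ cochains of degree $k$ on $\hat M$, with coboundary $\delta_k$. Let $\xi$ be the $\Gamma$-invariant $2$-cocycle obtained by integrating $\omega$ over simplices. The next lemma is the cochain version of \cite[Theorem 1]{Hi}.

\begin{lem}\label{cut}
If $z\in C^k$ is a cocycle, then $\xi\cup z\in\overline{\im\delta_{k+1}}$.
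\end{lem}

\begin{proof}
Integrating a primitive of linear growth over the edges gives a $1$-cochain $e$ with $\delta e=\xi$ and $|e|\leq c(1+\rho)$. For $R\geq1$ define a $0$-cochain by
\[
\phi_R=\min\{1,\max\{0,2-\rho/R\}\}.
\]
Then $e_R=\phi_R\cup e$ has finite support, and
\[
\delta e_R=\delta\phi_R\cup e+\phi_R\cup\xi .
\]
We have $\delta\phi_R=O(1/R)$, while $e=O(R)$ on the edges that meet the support of $\delta\phi_R$. So the cochains $\delta e_R$ are uniformly bounded, and they converge pointwise to $\xi$. By dominated convergence,
\[
\delta(e_R\cup z)=\delta e_R\cup z\longrightarrow\xi\cup z\quad\text{in }\ell^2.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{B}.}
Fix $k<n$, and let $r_i$ be the rank of $L:H^k(M_i)\to H^{k+2}(M_i)$. The operator
\[
T:C^k\oplus C^{k+1}\to C^{k+1}\oplus C^{k+2},\qquad
T(x,y)=(\delta_kx,\ \xi\cup x+\delta_{k+1}y),
\]
is given by a matrix over $\C\Gamma$. Let $\Pi$ be the orthogonal projection of $C^{k+2}$ onto $(\im\delta_{k+1})^\perp$, and put $T'x=(\delta_kx,\Pi(\xi\cup x))$. Then
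\[
\overline{\im T}=\overline{\im T'}\oplus\bigl(0\oplus\overline{\im\delta_{k+1}}\bigr).
\]
Lemma \ref{cut} says that $\ker T'=\ker\delta_k$. Hence
\begin{equation}\label{r1}
\rk_\Gamma T=\rk_\Gamma\delta_k+\rk_\Gamma\delta_{k+1}.
\end{equation}
Make the same decomposition for the cochains of $M_i$. There the kernel of $T'$ consists of the cocycles whose class is killed by $L$, so it has codimension $r_i$ in the space of cocycles. Hence
\begin{equation}\label{r2}
\rk T_i=\rk(\delta_k)_i+\rk(\delta_{k+1})_i+r_i.
\end{equation}
Divide \eqref{r2} by $m_i$ and compare with \eqref{r1}. Proposition \ref{approx} gives $r_i/m_i\to0$. Since $\ker L\subset\ker L^{n-k}$, we have
\[
b_k(M_i)-r_i\leq\kappa_k(M_i)\leq b_k(M_i).
\]
Finally, Proposition \ref{approx} applied to $\delta_{k-1}$ and $\delta_k$ gives $b_k(M_i)/m_i\to b_k^{(2)}(\hat M;\Gamma)$. Both equalities follow. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{Cc}.}
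By Poincar\'e duality on $M_i$,
\[
(-1)^n\chi(M)=\frac{(-1)^n\chi(M_i)}{m_i}
\geq-\frac{2}{m_i}\bigl(b_{n-1}(M_i)+b_{n-3}(M_i)+\cdots\bigr).
\]
By Theorem \ref{B} and the hypothesis, the right side tends to zero. For the last assertion take $\hat M=\tilde M$. Residual finiteness provides the chain $\Gamma_i$, and every $\kappa_k(M_i)$ is zero. \qed

\end{document}
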